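\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\textit{(\roman*)},itemsep=1pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\co}[1]{^{\mathit{co}\,#1}}
\newcommand{\can}{\mathit{can}}
\newcommand{\id}{\mathit{id}}
\newcommand{\qquot}{\mathsf{Quot}_{\mathit{gen}}}
\newcommand{\qsub}{\mathsf{Sub}_{\mathit{gen}}}
\newcommand{\Sub}{\mathsf{Sub}_{\mathit{Alg}}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\dom}{\mathsf{dom}}
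\newcommand{\kk}{\mathbf{k}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}

\title{The Galois correspondence for $H$-extensions:\\
existence and closed elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a comodule algebra over an arbitrary bialgebra $H$, both over a
commutative ring. We prove that the Galois connection between subalgebras of
$A$ and generalised quotients of $H$ exists when $A$ is a flat
Mittag--Leffler module, and that this hypothesis is exact: it holds if and
only if the connection exists after primitive variables are adjoined to $A$
and $H$. We then determine the closed elements for a Hopf--Galois extension
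which is right flat over its coinvariants and faithfully flat over the base
ring. A generalised quotient $Q$ is closed if and only if $A$ is $Q$-Galois,
and the closed quotients do not depend on $A$. Without flatness the
equivalence is false, even over a field. For an affine algebraic group $G$
over an algebraically closed field of characteristic zero, it holds for all
$\cO(G)$-Galois extensions if and only if $G$ is reductive or $G\cong\Ga$.

\medskip
\noindent\textbf{Key-words:} Galois connection, Hopf--Galois extension,
generalised quotient, closed elements, Mittag--Leffler module, dominion.
\end{abstract}

\section*{Introduction}

The Galois theory of commutative rings of Chase, Harrison and Rosenberg
\cite{CHR} was carried over to Hopf algebras by Chase and Sweedler \cite{CS},
and to noncommutative algebras by Kreimer and Takeuchi \cite{KT}. Subgroups
of the Galois group are then replaced by \emph{generalised quotients} of the
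Hopf algebra, that is, quotients by right ideal coideals.

\begin{definition*}
Let $A$ be a right $H$-comodule algebra and let $\pi:H\to Q$ be a generalised
quotient. Put $A\co{Q}=\{a\in A: a_{(0)}\otimes\pi(a_{(1)})=a\otimes\pi(1)\}$.
We call $A$ \textbf{$Q$-Galois} if the map
\[
 \can_Q:A\otimes_{A\co{Q}}A\longrightarrow A\otimes Q,\qquad
 a\otimes b\longmapsto ab_{(0)}\otimes\pi(b_{(1)})
\]
is bijective.
\end{definition*}

Van Oystaeyen and Zhang \cite{OZ} and Schauenburg \cite{Sb} obtained Galois
correspondences by means of an auxiliary Hopf algebra. Szamotulski \cite{Sz}
works with $H$ itself and allows any subalgebra of coinvariants $B=A\co{H}$.
His main theorem \cite[Thm~4.2.2]{Sz} provides a Galois connection
\begin{equation}\label{eq:connection}
 \Sub(A/B)\ \underset{\phi}{\overset{\psi}{\rightleftarrows}}\ \qquot(H),
 \qquad \phi(Q)=A\co{Q},
\end{equation}
when both $A$ and $H$ are flat Mittag--Leffler modules over the base ring
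$R$. We settle two questions which this theorem leaves open: what hypothesis
the connection really needs, and whether the closed quotients of an
$H$-Galois extension are those $Q$ for which it is $Q$-Galois.

In Theorem~\ref{thm:existence} we construct \eqref{eq:connection}, with a
formula for $\psi$, for a flat Mittag--Leffler $A$ and an \emph{arbitrary}
bialgebra $H$. Existence under a hypothesis on $A$ alone was announced in the
preprint \cite{MS} of Marciniak and Szamotulski. The later proof in \cite{Sz}
assumes that $H$ is flat Mittag--Leffler too, and goes through the case
$A=H$. Example~\ref{ex:regular} shows that this case can fail for a flat $H$,
so a different argument is needed. Theorem~\ref{thm:necessity} is the
converse: for \emph{every} $H$-comodule algebra $A$, the connection exists
for $A[x_1,x_2,\dots]$ over $H[x_1,x_2,\dots]$ if and only if $A$ is flat
Mittag--Leffler. In particular it exists for all comodule algebras exactly
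when $R$ is a finite product of fields (Corollary~\ref{cor:rings}).

For an $H$-Galois extension over a field there are implications
\begin{equation}\label{eq:chain}
 A\text{ is $Q$-Galois}\ \Longrightarrow\ Q\text{ is closed}\
 \Longrightarrow\ Q=H/K^+H\text{ for a left coideal subalgebra }K,
\end{equation}
see \cite[Cor.~4.3.4, Thm~4.2.4]{Sz}. They were known to be reversible for
$A=H$ and for crossed products \cite[\S\S4.6--4.7]{Sz}. The $Q$-Galois
property was also known under faithful flatness and coflatness assumptions
\cite[Thm~1.4]{Sn2}, and in the situations of \cite[Cor.~3.3]{SS}, which
include finite dimensional $H$. For general $H$-Galois extensions,
\cite[Thm~4.6.7]{Sz} reverses the first implication only under an additional
injectivity condition. In Theorem~\ref{thm:closed} we reverse both
implications for every extension which is flat as a right $B$-module (or as a
left one, if the antipode is bijective). This holds over any ring $R$ over
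which $A$ is faithfully flat, with no Mittag--Leffler assumption and no
condition on $Q$. We also describe the closed subalgebras
(Theorems~\ref{thm:subalgebras} and~\ref{thm:intrinsic}). For $A=H$ over a
field this description is due to Saracco \cite{Sa} and Skryabin \cite{Sk}.

It is natural to expect that flatness over $B$ can be dropped as well. We
disprove this. Both implications in \eqref{eq:chain} are strict
(Example~\ref{ex:borel} and Theorem~\ref{thm:counter}), and the first is
strict already for $H=\kk[x,y]$ with $x,y$ primitive. In characteristic zero
we find all affine algebraic groups for which it can always be reversed
(Theorem~\ref{thm:groups}).

\section{Preliminaries}

Unadorned tensor products are taken over a commutative ring $R$. Throughout,
$H$ is a bialgebra, $A$ is a right $H$-comodule algebra with coaction
$\delta(a)=a_{(0)}\otimes a_{(1)}$, and $B=A\co{H}$. We write
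\[
 d(a)=\delta(a)-a\otimes1\in A\otimes H .
\]
If $H$ is a Hopf algebra, its antipode is $S_H$; the letter $S$ is kept for
subalgebras.

A \textbf{generalised ideal} is a right ideal $I\subseteq H$ such that
$\epsilon(I)=0$ and $(\pi\otimes\pi)\Delta(I)=0$, where $\pi:H\to H/I$ is the
projection. The quotients $H/I$ form the poset $\qquot(H)$, in which
$H/I\succcurlyeq H/I'$ means $I\subseteq I'$. For any right ideal we have
$(\pi\otimes\pi)\Delta(hh')=\bigl((\pi\otimes\pi)\Delta(h)\bigr)\cdot\Delta(h')$.
Hence, for a submodule $C\subseteq\ker\epsilon$ and $\pi:H\to H/CH$,
\begin{equation}\label{eq:generate}
 (\pi\otimes\pi)\Delta(C)=0\ \Longrightarrow\ CH\text{ is a generalised ideal.}
\end{equation}
For $Q\in\qquot(H)$ the set $A\co{Q}=\ker\bigl((\id\otimes\pi)d\bigr)$ belongs
to the poset $\Sub(A/B)$ of subalgebras containing $B$. The formula for
$\can_Q$ defines a map $A\otimes_SA\to A\otimes Q$ for every subalgebra
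$S\subseteq A\co{Q}$.

The connection \eqref{eq:connection} \textbf{exists} if for each
$S\in\Sub(A/B)$ there is a least generalised ideal $I$ with
$S\subseteq A\co{H/I}$; then $\psi(S)=H/I$. The following definition agrees
with the usual one when the connection exists, and makes sense in general.

\begin{definition}
A generalised quotient $H/I$ is \textbf{closed} if
$A\co{H/I}\subseteq A\co{H/I'}$ implies $I\subseteq I'$ for every generalised
ideal $I'$. A subalgebra of $A$ is \textbf{closed} if it has the form
$A\co{Q}$.
\end{definition}

Suppose now that $A$ and $H$ are flat over $R$. A left coideal is a submodule
$K\subseteq H$ with $\Delta(K)\subseteq H\otimes K$, and $\qsub(H)$ is the
poset of left coideal subalgebras. For a submodule $K\subseteq H$ we put
\[
 K^+=K\cap\ker\epsilon,\qquad A_K=\delta^{-1}(A\otimes K).
\]
If $K$ is a subalgebra then $A_K\in\Sub(A/B)$. The next lemma is standard.

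\begin{lemma}\label{lem:basic}
Let $A$ and $H$ be flat over $R$.
\begin{enumerate}
\item If $K$ is a left coideal containing $1$, then $K^+H$ is a generalised
ideal and $A_K\subseteq A\co{H/K^+H}$.
\item If $Q=H/I\in\qquot(H)$ and $K=H\co{Q}$, then $K\in\qsub(H)$,
$K^+H\subseteq I$ and $A\co{Q}=A_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The projection $\pi:H\to H/K^+H$ satisfies $\pi(k)=\epsilon(k)\pi(1)$ for
$k\in K$. This gives the inclusion. It also gives
$(\pi\otimes\pi)\Delta(k)=\pi(k)\otimes\pi(1)=0$ for $k\in K^+$, so
\eqref{eq:generate} applies.

(ii) By flatness $a\in A_K$ if and only if
$a_{(0)}\otimes a_{(1)}\otimes\pi(a_{(2)})=a_{(0)}\otimes a_{(1)}\otimes\pi(1)$.
This equation is obtained from $a_{(0)}\otimes\pi(a_{(1)})=a\otimes\pi(1)$ by
applying $\delta\otimes\id$, and gives it back on applying
$\id\otimes\epsilon\otimes\id$. So $A\co{Q}=A_K$. The case $A=H$ shows that
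$K$ is a left coideal. Finally, $\epsilon\otimes\id$ applied to
$k_{(1)}\otimes\pi(k_{(2)})=k\otimes\pi(1)$ shows that $K^+\subseteq I$.
\end{proof}

\section{Modules with a content}

An $R$-module $M$ is \textbf{Mittag--Leffler} if
$M\otimes\prod V_\alpha\to\prod(M\otimes V_\alpha)$ is injective for every
family of modules. Projective modules are flat Mittag--Leffler, and this
class is closed under direct sums and direct summands. The following
characterisation goes back to Raynaud and Gruson \cite{RG}; see also
\cite[Ch.~2]{Sz} and the study of intersection flatness in \cite{HJ,DET}. We
include a proof because we need a form in which flatness is a conclusion.

\begin{lemma}\label{lem:content}
For an $R$-module $M$ the following conditions are equivalent.
\begin{enumerate}
\item $M$ is flat Mittag--Leffler.
\item For every module $V$ and every subset $X\subseteq M\otimes V$ there is
a submodule $c(X)\subseteq V$, the \textbf{content} of $X$, such that for
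every linear map $f:V\to V'$
\[
 (\id\otimes f)(X)=0\iff f(c(X))=0 .
\]
\item For every $n$ and every $u\in M\otimes R^n$ there is a least submodule
$L_u\subseteq R^n$ such that $u$ maps to zero in $M\otimes(R^n/L_u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii). Let $c(X)$ be the intersection of all submodules
$V_\alpha\subseteq V$ such that $X$ maps to zero in $M\otimes V/V_\alpha$.
The maps
\[
 M\otimes V/c(X)\longrightarrow M\otimes\textstyle\prod V/V_\alpha
 \longrightarrow\prod(M\otimes V/V_\alpha)
\]
are injective, so $X$ maps to zero in $M\otimes V/c(X)$. Conversely, if
$(\id\otimes f)(X)=0$ then, by flatness, $\ker f$ is one of the $V_\alpha$.

(ii)$\Rightarrow$(iii). Take $L_u=c(\{u\})$.

(iii)$\Rightarrow$(i). Note that $u$ lies in the image of $M\otimes L_u$. Let
$f:R^n\to R$ be linear with $(\id\otimes f)(u)=0$, and put
$u'=(u,0)\in M\otimes(R^n\oplus R)$. The surjections $(x,t)\mapsto t$ and
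$(x,t)\mapsto t-f(x)$ both annihilate $u'$ after tensoring with $M$. Hence
$L_{u'}\subseteq\ker f\oplus0$, and $u$ lies in the image of
$M\otimes\ker f$. This is the equational criterion of flatness.

Any element of $M\otimes\prod V_\alpha$ can be written as
$(\id\otimes g)(u)$ with $u\in M\otimes R^n$ and
$g=(g_\alpha):R^n\to\prod V_\alpha$. If it vanishes in each
$M\otimes V_\alpha$, then flatness gives $L_u\subseteq\ker g_\alpha$ for all
$\alpha$. Thus $g(L_u)=0$ and the element is zero.
\end{proof}

\section{Existence of the Galois correspondence}

We first construct the connection, and then show that the hypothesis used is
forced. The point of the construction is that the content of $d(S)$ generates
a coideal by itself, so the structure of $H$ as an $R$-module plays no role.

\begin{theorem}\label{thm:existence}
Let $H$ be any bialgebra over $R$, and let $A$ be an $H$-comodule algebra
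which is a flat Mittag--Leffler $R$-module. Then the Galois connection
\eqref{eq:connection} exists, and
\[
 \psi(S)=H/c(d(S))H .
\]
\end{theorem}

\begin{proof}
Put $C=c(d(S))$ and let $\pi:H\to H/CH$ be the projection. Since
$(\id\otimes\epsilon)d=0$, we have $\epsilon(C)=0$. Since $\pi(C)=0$, the map
$\delta_\pi=(\id\otimes\pi)\delta$ satisfies $\delta_\pi(s)=s\otimes\pi(1)$
for $s\in S$. By coassociativity,
\[
 \bigl(\id\otimes(\pi\otimes\pi)\Delta\bigr)d(s)
 =(\delta_\pi\otimes\id)\delta_\pi(s)-s\otimes\pi(1)\otimes\pi(1)=0 .
\]
Lemma~\ref{lem:content}(ii), applied to $f=(\pi\otimes\pi)\Delta$, gives
$(\pi\otimes\pi)\Delta(C)=0$. So $CH$ is a generalised ideal by
\eqref{eq:generate}. For any generalised ideal $I$, the same lemma shows that
$S\subseteq A\co{H/I}$ if and only if $C\subseteq I$, that is, if and only if
$CH\subseteq I$.
\end{proof}

Let $\xx=(x_1,x_2,\dots)$ be central variables. The polynomial algebra
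$H[\xx]$ is a bialgebra with all $x_i$ primitive, and $A[\xx]$ is an
$H[\xx]$-comodule algebra with $\delta(x_i)=x_i\otimes1+1\otimes x_i$.

\begin{theorem}\label{thm:necessity}
Let $H$ be any bialgebra and let $A$ be any $H$-comodule algebra. The Galois
connection exists for the $H[\xx]$-comodule algebra $A[\xx]$ if and only if
$A$ (equivalently, $A[\xx]$) is a flat Mittag--Leffler $R$-module.
\end{theorem}

\begin{proof}
The module $A[\xx]$ is a direct sum of copies of $A$, so sufficiency follows
from Theorem~\ref{thm:existence}. Assume that the connection exists. We
verify condition (iii) of Lemma~\ref{lem:content}.

Let $F=Rx_1\oplus\dots\oplus Rx_n$ and $u=\sum a_i\otimes x_i\in A\otimes F$,
and put $\tilde u=\sum a_ix_i\in A[\xx]$. Applying $\psi$ to the subalgebra
generated by $\tilde u$ and the coinvariants, we obtain a least generalised
ideal $I_u\subseteq H[\xx]$ modulo which $\tilde u$ is coinvariant. Let
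$p:A[\xx]\to A$ take the constant term. Let $\lambda:H[\xx]\to F$ apply
$\epsilon$ to the coefficients and then keep the terms $x_1,\dots,x_n$. We
claim that $L_u=\lambda(I_u)$ has the required property.

We have
\[
 d(\tilde u)=\sum_i\bigl(a_{i(0)}x_i\otimes a_{i(1)}
 +a_{i(0)}\otimes a_{i(1)}x_i-a_ix_i\otimes1\bigr),
\]
so $(p\otimes\lambda)d(\tilde u)=u$. As $d(\tilde u)$ lies in the image of
$A[\xx]\otimes I_u$, the element $u$ maps to zero in
$A\otimes F/\lambda(I_u)$.

Conversely, let $u$ map to zero in $A\otimes F/L$. Consider the surjective
bialgebra map $H[\xx]\to\Sym(F/L)$ which is $\epsilon$ on $H$, sends $x_i$ to
its class $\bar x_i$ for $i\le n$, and sends the other variables to zero. Its
kernel $J$ is a generalised ideal with $\lambda(J)\subseteq L$. The image of
$d(\tilde u)$ in $A[\xx]\otimes\Sym(F/L)$ is $\sum a_i\otimes\bar x_i=0$.
Therefore $I_u\subseteq J$, and $\lambda(I_u)\subseteq L$.
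\end{proof}

The variables cannot be omitted from the statement, since for $H=R$ the
connection exists trivially. For this $H$, the algebra $A[\xx]$ is the trivial
Hopf--Galois extension $A\otimes R[\xx]$. So the hypothesis on $A$ in
Theorem~\ref{thm:existence} cannot be weakened even for cleft extensions with
a Hopf algebra which is free, commutative and cocommutative.

\begin{corollary}\label{cor:rings}
The Galois connection exists for all comodule algebras over $R$ if and only
if $R$ is a finite product of fields. It exists for all $R$-flat comodule
algebras if and only if $R$ is a perfect ring.
\end{corollary}

\begin{proof}
Over such rings all modules, respectively all flat modules, are projective,
and Theorem~\ref{thm:existence} applies. For the converse, apply
Theorem~\ref{thm:necessity} to $H=R$ and the square zero extension
$A=R\oplus M$. It shows that every module $M$, respectively every flat one,
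is flat Mittag--Leffler. A countably generated flat Mittag--Leffler module is
projective \cite[Part~II, \S2.2]{RG}. In the first case all cyclic modules
are therefore projective, and $R$ is semisimple. In the second case all
countably generated flat modules are projective. By
\cite[Lemma~1.3 and Theorem~P]{Ba} this forces the descending chain condition
on principal ideals, which means that $R$ is perfect.
\end{proof}

\begin{example}\label{ex:regular}
The connection can fail for $A=H$ with $H$ faithfully flat. Let $R=\bZ$ and
$H=\Sym(\bQ t\oplus\bZ x)=(\bZ+t\bQ[t])[x]$, with $t$ and $x$ primitive. For
$m\ge1$ let $I_m$ be the Hopf ideal generated by $\bQ t$ and $mx$. The image
of $d(tx)=t\otimes x+x\otimes t$ in $H\otimes H/I_m$ is
$(t/m)\otimes m\bar x=0$. However $H/\bigcap_mI_m=\bZ[x]$, and
$t\otimes x\neq0$ in $H\otimes\bZ[x]$. So there is no least generalised ideal
modulo which $tx$ is coinvariant.

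This shows that the existence assertion for crossed products in
\cite[Thm~4.7.1]{Sz}, where $H$ is only assumed flat, needs a further
hypothesis. The Takeuchi connection between $\qsub(H)$ and $\qquot(H)$ does
exist, but an intersection of left coideals need not be a left coideal.
\end{example}

\section{Closed elements}

In this section $H$ is a Hopf algebra, $A/B$ is an $H$-Galois extension with
canonical map $\can=\can_H$, and $A$ is faithfully flat over $R$. In
particular the map $M\to A\otimes M$, $m\mapsto1\otimes m$, is injective for
every $R$-module $M$. We assume that one of the following holds:
\begin{enumerate}[label=(F\arabic*)]
\item $A$ is flat as a right $B$-module;
\item $A$ is flat as a left $B$-module and $S_H$ is bijective;
\item $A$ is cleft: there is a convolution invertible colinear map
$j:H\to A$.
\end{enumerate}
No Mittag--Leffler condition is imposed.

Under these assumptions $H$ is flat over $R$, so Lemma~\ref{lem:basic} is
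available. Indeed, in cases (F1) and (F2) the functor
$A\otimes H\otimes-\cong(A\otimes_BA)\otimes-$ is exact, and $A$ is
faithfully flat. In case (F3) we have $A\cong B\otimes H$ by \cite{DT}. So
$B$ is a direct summand of $A$, it is faithfully flat over $R$, and the same
argument applies.

The results of the section rest on the next proposition. It is in the spirit
of Ulbrich's interpretation of a Galois extension as a monoidal functor
$A\,\square_H\,-$ \cite{Ul}, but it does not use exactness of this functor.

\begin{proposition}\label{prop:key}
Let $K\subseteq H$ be a left coideal containing $1$, and put $Q=H/K^+H$.
\begin{enumerate}
\item If $S$ is a subalgebra with $A_K\subseteq S\subseteq A\co{Q}$, then
the canonical map $A\otimes_SA\to A\otimes Q$ is bijective.
\item If $K'\subseteq H$ is a submodule with $A_K\subseteq A_{K'}$, then
$K\subseteq K'$.
\end{enumerate}
\end{proposition}

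\begin{proof}
Let $p:H\to H/K$ be the projection. The map
$\delta_K=(\id\otimes p)\delta:A\to A\otimes H/K$ is $B$-bilinear with kernel
$A_K$. We first locate certain values of $\can^{-1}$, and deduce (ii).

\emph{Cases (F1) and (F3).} We claim that
\begin{equation}\label{eq:right}
 1\otimes k\in\can(A\otimes_BA_K)\qquad\text{for }k\in K .
\end{equation}
In case (F1), $A\otimes_BA_K$ is the kernel of $\id\otimes_B\delta_K$. Under
$\can$ this map becomes $a\otimes h\mapsto a\otimes h_{(1)}\otimes p(h_{(2)})$,
which annihilates $1\otimes k$. In case (F3),
$1\otimes k=\can\bigl(j^{-1}(k_{(1)})\otimes j(k_{(2)})\bigr)$ and
$j(K)\subseteq A_K$. If $A_K\subseteq A_{K'}$, then \eqref{eq:right} gives
$1\otimes k\in A\otimes K'$, whence $k\in K'$.

\emph{Case (F2).} Now $A_K\otimes_BA$ is the kernel of
$\delta_K\otimes_B\id$. Identify the target of this map with
$A\otimes H\otimes H/K$ by means of $\can$. The map then reads
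$a\otimes b\mapsto a_{(0)}b_{(0)}\otimes b_{(1)}\otimes p(a_{(1)})$. If we
also identify its source with $A\otimes H$, it becomes
\[
 a\otimes h\longmapsto
 a_{(0)}\otimes h_{(2)}\otimes p\bigl(a_{(1)}S_H(h_{(1)})\bigr).
\]
It sends $1\otimes S_H^{-1}(k)$ to
$1\otimes S_H^{-1}(k_{(1)})\otimes p(k_{(2)})$, which is zero for $k\in K$.
Hence
\begin{equation}\label{eq:left}
 1\otimes S_H^{-1}(k)\in\can(A_K\otimes_BA)\qquad\text{for }k\in K .
\end{equation}
If $A_K\subseteq A_{K'}$, the same computation for $p':H\to H/K'$ gives
$1\otimes S_H^{-1}(k_{(1)})\otimes p'(k_{(2)})=0$. Applying $\epsilon$ to the
middle factor we get $k\in K'$.

We now prove (i). Put $J=K^+$ in cases (F1) and (F3), and $J=S_H^{-1}(K^+)$
in case (F2). Then $K^+H\subseteq JH$. In case (F2) this is the argument of
Koppinen \cite[Lemma~3.1]{Ko}: if $k\in K^+$ and
$\Delta(k)=\sum h_i\otimes k_i$ with $k_i\in K$, then
$\sum S_H^{-1}(k_i)h_i=0$, and so
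$k=-\sum S_H^{-1}\bigl(k_i-\epsilon(k_i)1\bigr)h_i$.

Let $\tau:A\otimes H\to A\otimes_SA$ be $\can^{-1}$ followed by the
projection from $A\otimes_BA$. It is surjective, and it satisfies
\[
 \tau\bigl((a\otimes1)\,y\,\delta(b)\bigr)=a\,\tau(y)\,b
 \qquad(a,b\in A,\ y\in A\otimes H).
\]
Let $h\in J$. By \eqref{eq:right} or \eqref{eq:left} we can write
$\can^{-1}(1\otimes h)=\sum a_i\otimes b_i$, where all the $b_i$ or all the
$a_i$ lie in $S$. Since $\sum a_ib_i=\epsilon(h)1=0$, we get
$\tau(1\otimes h)=0$. The elements $(a\otimes1)\delta(b)$ span $A\otimes H$,
so $A\otimes JH$ is spanned by the elements
\[
 (1\otimes h)(a\otimes1)\delta(b)=(a\otimes1)(1\otimes h)\delta(b),
 \qquad h\in J .
\]
Therefore $\tau$ annihilates $A\otimes K^+H$. It induces a surjection
$A\otimes Q\to A\otimes_SA$ which is a right inverse of the canonical map.
Both maps are thus bijective.
\end{proof}

\begin{theorem}\label{thm:closed}
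Under the assumptions of this section, the following conditions on
$Q\in\qquot(H)$ are equivalent.
\begin{enumerate}
\item $Q$ is closed.
\item $A$ is $Q$-Galois.
\item $Q=H/K^+H$ for some $K\in\qsub(H)$.
\end{enumerate}
In particular, the set of closed quotients does not depend on $A$.
\end{theorem}

\begin{proof}
Write $Q=H/I$.

(i)$\Rightarrow$(iii). Put $K=H\co{Q}$. By Lemma~\ref{lem:basic} we have
$A\co{Q}=A_K\subseteq A\co{H/K^+H}$. Closedness gives $I\subseteq K^+H$, and
the opposite inclusion is part of the same lemma.

(iii)$\Rightarrow$(ii). Apply Proposition~\ref{prop:key}(i) to $S=A\co{Q}$.

(ii)$\Rightarrow$(i) (cf.\ \cite[Cor.~4.3.4]{Sz}). Let
$S=A\co{Q}\subseteq A\co{H/I'}$ and $h\in I$. The image of
$\can^{-1}(1\otimes h)$ in $A\otimes_SA$ is annihilated by $\can_Q$, so it is
zero. The canonical map $A\otimes_SA\to A\otimes H/I'$ takes this image to
$1\otimes(h+I')$. Hence $h\in I'$.
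\end{proof}

Only the implication (iii)$\Rightarrow$(ii) uses (F1)--(F3) for more than
the flatness of $H$. The theorem shows that the injectivity condition of
\cite[Thm~4.6.7]{Sz} is redundant for flat extensions. It also covers
quotients which are not admissible in the sense of \cite{Sb,Sz}, such as the
quotient $\cO(SL_2)\to\cO(\Ga)$ for any flat $\cO(SL_2)$-Galois extension.

We turn to subalgebras. The \textbf{dominion} of a subalgebra $S\subseteq A$
is
\[
 \dom_A(S)=\{a\in A: a\otimes1=1\otimes a\text{ in }A\otimes_SA\}.
\]
The canonical map sends $1\otimes a-a\otimes1$ to $(\id\otimes\pi)d(a)$. So,
in the situation of Proposition~\ref{prop:key}(i),
\begin{equation}\label{eq:dom}
 \dom_A(S)=A\co{H/K^+H}.
\end{equation}

\begin{theorem}\label{thm:subalgebras}
Under the assumptions of this section, $K\mapsto A_K$ is an order embedding
of $\qsub(H)$ into $\Sub(A/B)$ whose image contains all closed subalgebras.
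For $K\in\qsub(H)$,
\[
 A_K\text{ is closed}\iff\dom_A(A_K)=A_K\iff\dom_H(K)=K .
\]
The maps $K\mapsto A_K$ and $K\mapsto H/K^+H$ are bijections from the set of
all such $K$ onto the closed subalgebras and the closed quotients
respectively, and $A_K=A\co{H/K^+H}$ for such $K$.
\end{theorem}

\begin{proof}
The first sentence follows from Proposition~\ref{prop:key}(ii) and
Lemma~\ref{lem:basic}(ii). Put $\overline K=H\co{H/K^+H}$. By \eqref{eq:dom}
and Lemma~\ref{lem:basic} we have
$\dom_A(A_K)=A\co{H/K^+H}=A_{\overline K}$. The extension $H/R$ satisfies
(F1) and $H_K=K$, so $\dom_H(K)=\overline K$. Thus both dominion conditions
say that $K=\overline K$, and they imply that $A_K$ is closed. Conversely,
let $A_K=A\co{H/I}$. Then $K=H\co{H/I}$ by injectivity, so $K^+H\subseteq I$
and $K\subseteq\overline K\subseteq K$.

Finally, such a $K$ is recovered from $H/K^+H$ as its coinvariants in $H$.
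This quotient is closed by Theorem~\ref{thm:closed}. Every closed quotient
$Q$ arises in this way from $K=H\co{Q}$, by the proof of that theorem.
\end{proof}

In the faithfully flat case one can recognise a closed subalgebra without
reference to coideals.

\begin{theorem}\label{thm:intrinsic}
Let $R$ be a field, and let $A/B$ be an $H$-Galois extension which is
faithfully flat as a right $B$-module. A subalgebra $S\subseteq A$ is closed
if and only if $\dom_A(S)=S$ and $f(S)\subseteq S$ for every $H$-colinear map
$f:A\to A$.
\end{theorem}

\begin{proof}
A closed subalgebra has the form $A_K$, so it is stable under colinear maps.
It equals its dominion by Theorem~\ref{thm:subalgebras}.

For the converse, let $W$ be a left $H$-comodule. Flatness gives
$A\otimes_B(A\,\square_HW)\cong(A\otimes H)\,\square_HW\cong A\otimes W$. By
faithful flatness the functor $A\,\square_H\,-$ is exact. Over a field this
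means that $A$ is an injective comodule \cite[Appendix~2]{Ta}.

Let $S$ satisfy the two conditions. Put $K=c(\delta(S))$, the span of the
elements $\alpha(s_{(0)})s_{(1)}$ with $s\in S$ and $\alpha\in A^*$. This is
a left coideal containing $1$, and $S\subseteq A_K$. We show that $S=A_K$ by
the usual double annihilator argument. Given $t\in A_K$, choose
$s_1,\dots,s_n\in S$ with $c(\delta(t))\subseteq\sum c(\delta(s_i))$. Let
$H^*$ act on $A$ by $g\cdot a=a_{(0)}g(a_{(1)})$. Then $g\cdot a=0$ if and
only if $g$ vanishes on $c(\delta(a))$. Therefore
$g\cdot(s_1,\dots,s_n)\mapsto g\cdot t$ is a well defined $H^*$-linear, hence
colinear, map from a subcomodule of $A^n$ to $A$. It extends to $A^n$ by
injectivity. So $t=\sum f_i(s_i)$ for some colinear maps $f_i:A\to A$, and
$t\in S$. Now \eqref{eq:dom} gives $S=\dom_A(S)=A\co{H/K^+H}$.
\end{proof}

\section{Hopf--Galois extensions which are not flat}

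We now show that the flatness assumption in Theorem~\ref{thm:closed} cannot
be removed. First we produce a supply of Hopf--Galois extensions from
torsors. Then we glue two torsors so as to obtain a closed quotient which is
not Galois.

The base ring is an algebraically closed field $\kk$, so the connection
\eqref{eq:connection} always exists. Algebraic groups are smooth and affine.
We write $R_u(G)$ for the unipotent radical, and call $G$ \emph{reductive} if
$R_u(G)=1$; connectedness is not required. We put $H=\cO(G)$.

Let $Z$ be a locally closed subscheme of a projective space $\bP$, and let
$q:X\to Z$ be a right $G$-torsor whose total space $X$ is \emph{affine}. Put
\[
 T=\cO_\bP\oplus\cO_\bP(1),\qquad\cE=\mathcal{E}\mathit{nd}(T),\qquad
 A(X)=\Gamma(X,q^*\cE).
\]
Then $A(X)$ is an Azumaya algebra of rank $4$ over $\cO(X)$. We view an
element $a$ as a function $\xi\mapsto a(\xi)$ with values in the fibre of
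$\cE$ at $q(\xi)$. The rule $\delta(a)(\xi,g)=a(\xi g)$ makes $A(X)$ an
$H$-comodule algebra with coinvariants $B=\Gamma(Z,\cE)$.

\begin{proposition}\label{prop:beilinson}
The extension $A(X)/B$ is $\cO(G)$-Galois.
\end{proposition}

\begin{proof}
The computation is the first step of Beilinson's resolution of the diagonal
\cite{Be}. Let $\Lambda=\Gamma(\bP,\cE)$, and let $D\subseteq\bP\times\bP$ be
the diagonal. We claim that evaluation induces an isomorphism
$T^\vee\boxtimes_\Lambda T\to\cO_D$. Here $\boxtimes_\Lambda$ denotes the
quotient of the external tensor product by the relations
$\eta\lambda\boxtimes t=\eta\boxtimes\lambda t$ for $\lambda\in\Lambda$.

The two diagonal idempotents of $\Lambda$ reduce $T^\vee\boxtimes T$ to
$(\cO\boxtimes\cO)\oplus(\cO(-1)\boxtimes\cO(1))$. Let $(v_m)$ and $(w_m)$ be
the homogeneous coordinates on the two factors. On the chart $v_iw_j\ne0$
this sheaf is free on $e=1\boxtimes1$ and $e'=v_i^{-1}\boxtimes w_j$, and the
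remaining relations are $(v_m/v_i)e=(w_m/w_j)e'$ for all $m$. The relation
with $m=j$ eliminates $e'$. The others say that $e$ is annihilated by the
equations $v_mw_j=v_jw_m$, which define $D$ on this chart. This proves the
claim.

Tensoring with $T\boxtimes T^\vee$, we see that multiplication is an
isomorphism from $\cE\boxtimes_\Lambda\cE$ onto the sheaf $\cE$ placed on
$D$. Pull it back to the affine scheme $X\times X$ and take global sections.
The source becomes $A\otimes_\Lambda A$, where $A=A(X)$. The inverse image of
$D$ is $X\times_ZX\cong X\times G$, so the target becomes $A\otimes H$. The
resulting bijection sends $a\otimes b$ to $(\xi,g)\mapsto a(\xi)b(\xi g)$. It
is the composite of the surjection $A\otimes_\Lambda A\to A\otimes_BA$ with
$\can$. Hence $\can$ is bijective.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $N\subseteq G$ be a closed subgroup, $Q=\cO(N)$ and $A=A(X)$. Suppose
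that there are points $\xi\in X$ and $\gamma\in G\setminus N$ such that
$s(\xi)=s(\xi\gamma)$ for all $s\in A\co{Q}$. Then $A$ is not $Q$-Galois.
\end{lemma}

\begin{proof}
The formula $\theta(a\otimes b)=a(\xi)b(\xi\gamma)$ defines a linear map on
$A\otimes_{A\co{Q}}A$. Choose $h\in H$ which vanishes on $N$ and has
$h(\gamma)=1$. Let $y$ be the image of $\can^{-1}(1\otimes h)$ in this tensor
product. Then $\can_Q(y)=0$, while $\theta(y)=1$.
\end{proof}

\begin{example}\label{ex:borel}
Let $X=SL_2\times SL_2$, let $G$ be the product of two Borel subgroups, and
let $Z=\bP^1\times\bP^1\subseteq\bP^3$. Let $\chi$ be the character of $G$
associated with the line bundle $\cO(2,-3)$, and put $N=\ker\chi$. Then
$Q=\cO(N)$ equals $H/K^+H$ for $K=\kk[\chi^{\pm1}]$. Since
$\cE|_Z=\cO^2\oplus\cO(1,1)\oplus\cO(-1,-1)$, we have
\[
 A(X)\co{Q}=\bigoplus_{n\in\bZ}\Gamma\bigl(Z,\cE\otimes\cO(2n,-3n)\bigr)
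 =\Gamma(Z,\cE)=B .
\]
As $Q\neq H$, the quotient $Q$ is not closed. So the second implication in
\eqref{eq:chain} is strict.
\end{example}

\begin{theorem}\label{thm:counter}
Let $G$ be an affine algebraic group, and let $N\subsetneq G$ be a closed
normal subgroup which is not reductive. There is an $\cO(G)$-Galois extension
$A/B$, with $A$ an Azumaya algebra over a finitely generated commutative
algebra, such that $Q=\cO(N)$ is closed but $A$ is not $Q$-Galois. This
algebra is flat neither as a left nor as a right $B$-module.
\end{theorem}

\begin{proof}
We proceed in five steps.

\emph{Step 1: an affine torsor.} Let $\Gm$ act on the coordinates $(x,y,w,z)$
of $\bA^4$ with weights $(1,1,1,-1)$. The quotient $\overline Z$ of
$\bA^4\setminus\{x=y=w=0\}$ is the blow-up of $\bA^3$ at the origin. It is
embedded in $\bA^3\times\bP^2$ by $\bigl((zx,zy,zw),(x:y:w)\bigr)$, and hence
in $\bP=\bP^{11}$ by the Segre map. The sheaf $\cO_\bP(1)$ restricts to
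$\cO(1)$ on the exceptional divisor $E=\{z=0\}\cong\bP^2$.

Let $Z^\circ\subseteq\overline Z$ be the complement of $\{w=z^2(x+y)=0\}$.
Consider the affine hypersurface
\[
 \widetilde X=\{wv-z^2(x+y)u=1\}\subseteq\bA^6,
\]
where $u$ has weight $1$ and $v$ has weight $-1$. Let $t\in\Ga$ act by
$(u,v)\mapsto(u+tw,\,v+tz^2(x+y))$. This action commutes with $\Gm$, and
$\widetilde X$ is a $\Ga\times\Gm$-torsor over $Z^\circ$. So
$X_0=\widetilde X/\Gm$ is a $\Ga$-torsor over $Z^\circ$. It is affine: the
defining equation shows that $\cO(\widetilde X)$ is strongly graded, and
$X_0$ is the spectrum of its degree zero part. (Torsors of this kind over
punctured surfaces are studied in \cite{DHK}.)

Choose a closed subgroup $U\cong\Ga$ of $R_u(N)$. Since $N$ is normal,
$U\subseteq R_u(G)$. Hence $U\backslash G$ is affine, being a bundle over the
affine variety $G/R_u(G)$ with affine fibre $U\backslash R_u(G)$. The induced
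$G$-torsor $P=X_0\times^UG$ over $Z^\circ$ is a bundle over $U\backslash G$
with affine fibre $X_0$, so $P$ is affine too. As $U\subseteq N$ and $N$ is
normal, there is a $G$-equivariant map $\kappa:P\to G/N$,
$[\xi,g]\mapsto gN$. It identifies $P/N$ with $Z^\circ\times G/N$.

\emph{Step 2: two surfaces.} In $\overline Z$ consider
\[
 \overline Z_1=\{x(x-w)=0\},\qquad\overline Z_2=\{y(y-w)=0\},
\]
and put $Z_i=\overline Z_i\cap Z^\circ$. The conics $\overline Z_i\cap E$
meet transversally in the four points
\[
 p_1=(0:0:1),\quad p_2=(1:0:1),\quad p_3=(0:1:1),\quad p_4=(1:1:1).
\]
The scheme $Z_1\cap Z_2$ is the disjoint union of the fibres
$\ell_j\cong\bA^1$ of $\overline Z\to\bP^2$ through these points. We claim:
\begin{quote}
$(\ast)$ if $t_1\in\Gamma(Z_1,\cE)$ and $t_2\in\Gamma(Z_2,\cE)$ take the same
values at $p_1,p_2,p_3$, then they take the same value at $p_4$.
\end{quote}
Indeed, $\overline Z_i$ is a hypersurface in a smooth threefold, hence a
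Cohen--Macaulay surface. The set $\overline Z_i\setminus Z_i$ is a single
point of $E$, namely $(0:1:0)$ or $(1:0:0)$. So $t_i$ extends to
$\overline Z_i$. Its restriction to the conic $\overline Z_i\cap E$ extends
to $E$, because $H^1(\bP^2,\cO(n))=0$ for all $n$. The matrix entries of a
section of $\cE$ over $E$ are constants and linear forms. They are determined
by their values at the non-collinear points $p_1,p_2,p_3$. This proves
$(\ast)$.

\emph{Step 3: gluing.} Let $Z=Z_1\cup Z_2$ and $X_i=P|_{Z_i}$. Over $\ell_4$
the torsor $X_0$ has the section $u=0$. It gives a trivialisation
$P|_{\ell_4}=\ell_4\times G$ in which $\kappa(\zeta,g)=gN$. Fix
$\gamma\in G\setminus N$. Glue $X_1$ to $X_2$ by the identity over
$\ell_1,\ell_2,\ell_3$, and over $\ell_4$ by identifying $(\zeta,g)\in X_1$
with $(\zeta,\gamma g)\in X_2$. The result $X$ is a pushout of affine schemes
along closed immersions, so it is affine.

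We check that $X$ is a $G$-torsor over $Z$. Recall Milnor patching in the
form \cite[Thm~2.2(iv)]{Fe}: if $C=C_1\times_{C_{12}}C_2$ is a fibre product
of commutative rings along surjections, then base change is an equivalence
between flat $C$-modules and pairs of flat $C_i$-modules identified over
$C_{12}$, and its inverse is the fibre product. Apply this on the affine open
subsets of $Z$. It shows that $X$ is flat over $Z$ and restricts to $X_i$
over $Z_i$; in particular $X\to Z$ is surjective. It also shows that
$X\times G\to X\times_ZX$ is an isomorphism, since it is one over each $Z_i$.
So $X$ is a torsor, and is of finite type. By
Proposition~\ref{prop:beilinson}, $A=A(X)$ is $\cO(G)$-Galois.

\emph{Step 4: $A$ is not $Q$-Galois.} An element $s\in A\co{Q}$ is an
$N$-invariant section. Its restriction to $X_i$ descends to $Z_i\times G/N$,
and so defines a section $s_i^{\bar g}\in\Gamma(Z_i,\cE)$ for each
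$\bar g\in G/N$. The gluing gives
\[
 s_1^{\bar g}(p_j)=s_2^{\bar g}(p_j)\quad(j=1,2,3),\qquad
 s_1^{\bar g}(p_4)=s_2^{\bar\gamma\bar g}(p_4).
\]
By $(\ast)$ we also have $s_1^{\bar g}(p_4)=s_2^{\bar g}(p_4)$. Taking
$\bar g=1$, we obtain $s(\xi)=s(\xi\gamma)$ for $\xi=(p_4,1)\in X_2$.
Lemma~\ref{lem:separate} now applies.

\emph{Step 5: $Q$ is closed.} The function $f=z^2y(y-w)$ is regular on
$\overline Z$. It vanishes on $Z_2$, but not identically on $Z_1$. Choose
$\xi\in X_1$ with $f(q(\xi))\ne0$ and $\kappa(\xi)=1$. For
$h\in\cO(G/N)^+$, the function $(f\circ q)(h\circ\kappa)$ on $X_1$ and the
zero function on $X_2$ glue to an $N$-invariant function on $X$. We regard it
as a scalar matrix $s_h\in A\co{Q}$. Then
\[
 d(s_h)(\xi,g)=f(q(\xi))\,h(g)\cdot1 .
\]
So $A\co{Q}\subseteq A\co{H/I'}$ implies $\cO(G/N)^+\subseteq I'$. The ideal
of $N$ is $\cO(G/N)^+H$, and therefore $Q$ is closed.

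The last assertion of the theorem follows from Theorem~\ref{thm:closed}.
\end{proof}

For $G=\Ga^2$ and $N=\Ga\times0$ we obtain a counterexample with
$H=\kk[x,y]$ and $Q=\kk[x]$, in every characteristic. Thus the injectivity
condition in \cite[Thm~4.6.7]{Sz} cannot be dropped in general, and the
Hopf--Galois property need not pass to a normal quotient Hopf algebra. In
characteristic zero the construction accounts for all the groups where this
can happen.

\begin{theorem}\label{thm:groups}
Let $G$ be an affine algebraic group over an algebraically closed field of
characteristic zero.
\begin{enumerate}
\item Let $N\subseteq G$ be a closed normal subgroup. Every $\cO(G)$-Galois
extension is $\cO(N)$-Galois if and only if $N=G$ or $N$ is reductive.
\item The closed quotients coincide with the Galois quotients for every
$\cO(G)$-Galois extension if and only if $G$ is reductive or $G\cong\Ga$.
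\end{enumerate}
\end{theorem}

\begin{proof}
We use Schneider's theorem \cite[Thm~I]{Sn1}: for a Hopf algebra over a field
with bijective antipode, a comodule algebra which is injective as a comodule
and has surjective canonical map is a Galois extension, faithfully flat on
both sides over its coinvariants. In characteristic zero, all comodules over
the coordinate ring of a reductive group are injective.

(i) For an $\cO(G)$-Galois extension the map $\can_{\cO(N)}$ is surjective.
So Schneider's theorem gives sufficiency. Necessity is
Theorem~\ref{thm:counter}.

(ii) If $G$ is reductive, every $\cO(G)$-Galois extension is faithfully flat,
and Theorem~\ref{thm:closed} applies. The only closed submonoid schemes of
$\Ga$ in characteristic zero are $0$ and $\Ga$. Hence the only generalised
quotients of $\cO(\Ga)$ are $\kk$ and $\cO(\Ga)$, and both are Galois, hence
closed.

Suppose that $G$ is neither reductive nor isomorphic to $\Ga$. If $G$ is not
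unipotent, take $N=R_u(G)$. Otherwise $G$ is connected of dimension at least
two, and we take a central subgroup $N\cong\Ga$. In both cases
Theorem~\ref{thm:counter} gives a closed quotient which is not Galois.
\end{proof}

\begin{remark}
Two cases are not decided here. We do not know whether bijectivity of the
antipode is needed in (F2). In positive characteristic,
Theorem~\ref{thm:counter} remains valid but says nothing about reductive
groups, so there we do not have a complete analogue of
Theorem~\ref{thm:groups}.
\end{remark}

\end{document}
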